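\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\vs{\varsigma}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\mbb{\mathbb}
\newcommand\mbf{\mathbf}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\D{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

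\begin{document}

\title[Pathwise Feynman-Kac and the Rigidity Threshold]{A Pathwise Feynman-Kac Formula for Schr\"odinger Operators with Matrix White Noise and the Threshold for Number Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat Hf=-\frac12f''+(V+\xi)f$ act on functions with values in $\mbb R^r$, $\mbb C^r$ or $\mbb H^r$, where $V$ is a confining diagonal potential and $\xi$ is a matrix white noise. We prove a Feynman-Kac formula for the kernel and trace of $\e^{-t\hat H}$ that holds for almost every realization of $\xi$. This answers a question of Gaudreau Lamarre, who had obtained such formulas for the moments of the trace.

We then locate the threshold for number rigidity. The spectrum is rigid whenever $V\geq v(|x|)$ for a nondecreasing $v$ with $\int^\infty v(x)x^{-2}\dd x=\infty$. For GOE/GUE/GSE noise and $V=v(|x|)$ with $v$ eventually concave, this condition is also necessary, both on the line and on the half-line. In particular, for such noise and $V=|x|^a$, the spectrum is number rigid if and only if $a\geq1$.
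\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General Setup and Main Results}

Fix $\mbb F\in\{\mbb R,\mbb C,\mbb H\}$, an integer $r\geq1$, and an interval $I$. We consider the operators
\[H=-\tfrac12\partial_x^2+V,\qquad\hat H=H+\xi\]
on $L^2(I,\mbb F^r)$. Here $V$ is deterministic and diagonal, $\xi$ is a Hermitian matrix of white noises, and each component satisfies a Robin or Dirichlet condition on $\partial I$.

Gaudreau Lamarre \cite{GL} proved two theorems about $\hat H$. The first is a Feynman-Kac formula for the moments $\mbf E\big[\prod_k\Tr[\e^{-t_k\hat H}]\big]$. The second says that if $V$ grows at least linearly, then the spectrum is number rigid: the eigenvalues outside a bounded set determine how many lie inside. We strengthen both.

\begin{enumerate}
\item {\bf Theorem \ref{FK}} represents the random kernel of $\e^{-t\hat H}$ and its random trace, with no averaging over $\xi$. It holds in the full setting of \cite{GL}, and solves the open problem in \cite[Section 1.4]{GL}.
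\item {\bf Theorem \ref{Rigid}} proves rigidity whenever the eigenvalues of $H$ satisfy
\[\sum_{n\geq1}n^{-2}|\la_n(H)|^{3/2}=\infty.\]
This allows some sublinear potentials.
\item {\bf Theorem \ref{Threshold}} is a converse. Suppose that $I$ is unbounded, that $\xi$ is of GOE/GUE/GSE type (no restriction if $r=1$), and that $V=v(|x|)$ with $v$ eventually concave. Then
\begin{equation}\label{Test}
\text{the spectrum of $\hat H$ is number rigid}\iff\int_1^\infty\frac{v(x)}{x^2}\dd x=\infty.
\end{equation}
\end{enumerate}

\subsection{Motivation and Past Results}

The main example is the multivariate stochastic Airy operator of Bloemendal and Vir\'ag \cite{BV}, which describes the soft edge of spiked random matrices. It has a linear potential and GOE/GUE/GSE noise. By \eqref{Test}, its growth exponent is the smallest one for which rigidity holds.

Pathwise Feynman-Kac formulas were known for scalar white noise \cite{GS,GL21}, and for matrix potentials that are functions \cite{Gu}. The scalar formula integrates $\xi$ against Brownian local time. This is not enough for matrices, because local time forgets the order in which the noncommuting values of $\xi$ are met.

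Number rigidity was introduced by Ghosh and Peres \cite{GP}. It was proved for the Airy$_2$ process in \cite{Bu}, for scalar white noise with superlinear $V$ in \cite{GGL}, for the scalar stochastic Airy operator in \cite{GGLL}, and then in \cite{GL}. A pathwise criterion suited to heavy-tailed perturbations of superquadratic potentials appears in \cite{Dj}. The problem of characterizing the potentials that give rigidity was raised in \cite[Section 2]{GGL}.

For $r=1$ and $V=|x|^a$, Djellouli and Gaudreau Lamarre \cite{DG} recently showed that the variance of $\Tr[\e^{-t\hat H}]$ has order $t^{1-1/a}$ as $t\to0$. Its divergence for $a<1$ does not disprove rigidity, since that requires ruling out every measurable function of the outside configuration. We know of no earlier non-rigidity result for confining Schr\"odinger operators with white noise.

\subsection{Proof Method}

\subsubsection{Young Integration}
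For a fixed realization of $\xi$ and a Brownian motion $Z$, the process $\int_0^s\xi(Z_u)\dd u$ is H\"older continuous of every order below $3/4$. Its ordered exponential therefore solves a Young equation \cite{Yo}. Defining this process by It\^o's formula is a classical device; see \cite{Le} for a recent scalar use. We must also handle boundary conditions that kill only some components, and prove that the solution is integrable.

\subsubsection{Concentration}
As in \cite{GP}, we obtain rigidity from linear statistics with vanishing fluctuations. We control these by Gaussian isoperimetry, so no moment formula is needed.

\subsubsection{Darboux Transformations and Time Reversal}
To disprove rigidity, we change the number of eigenvalues while keeping all the others exactly in place. The tool is the classical commutation method \cite{De,GT}. If $P$ solves $P'+P^2=q-\la$, then the potentials $q$ and $q-2P'$ have the same spectrum away from $\la$, for suitably related boundary conditions.

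When $q$ is $v$ plus noise, $P$ is close to $\sqrt v$, and convergence in \eqref{Test} puts $(\sqrt v)'$ in the Cameron-Martin space $L^2$. However, $P'$ also contains the noise, so the transformation is not a Cameron-Martin shift. We use instead that it reverses the direction of the diffusion $P$. The likelihood ratio of the two directions is computed as in the work relations of Jarzynski and Crooks \cite{Ja,Cr}, and we show that it does not degenerate at infinity.

Related ideas have been used for scalar white noise with no confining potential. The Riccati change of variables on the circle is due to Cambronero and McKean \cite{CM}; see also \cite{QV}. Zhang and Liu \cite{ZL} prove an invariance property of white noise on the line under isospectral double commutation.

\subsection{Anisotropic Noise}

Theorems \ref{FK} and \ref{Rigid} hold for all the noises in \cite{GL}, but the converse uses the invariance of the noise under unitary conjugation. It also assumes that all components have the same potential. We do not settle the following.

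\begin{problem}
For $r\geq2$, does \eqref{Test} hold for every ratio of the diagonal and off-diagonal variances? What is the criterion when the entries of $V$ grow at different rates?
\end{problem}

\subsection{Organization}

Sections \ref{S2} and \ref{S3} state the results. Theorems \ref{FK}, \ref{Rigid} and \ref{Threshold} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The time reversal argument used in Section \ref{S6} is given in Section \ref{S7}.

\section{Main Results Part 1. Pathwise Feynman-Kac Formula}\label{S2}

\subsection{Operators}

Let $\beta=\dim_{\mbb R}\mbb F$. We write $X^*$ for the conjugate transpose, $\tr$ for the real part of the matrix trace, $\langle X,Y\rangle=\tr X^*Y$, and $|X|^2=\langle X,X\rangle$. Let $\mbb S$ be the Euclidean space of Hermitian $r\times r$ matrices over $\mbb F$. Real numbers are identified with multiples of the identity. Scalars act on vectors from the right, and ranks and multiplicities are counted over $\mbb F$. The following setting, which is that of \cite{GL}, is assumed throughout.

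\begin{assumption}\label{A}
The interval $I$ is $\mbb R$ ({\bf Case 1}), $(0,\infty)$ ({\bf Case 2}), or $(0,b)$ ({\bf Case 3}). At the endpoints that are present, we impose
\[f'(i,0)+\bar\alpha_if(i,0)=0,\qquad-f'(i,b)+\bar\beta_if(i,b)=0,\qquad1\leq i\leq r,\]
where $\bar\alpha_i,\bar\beta_i\in[-\infty,\infty)$ and $-\infty$ means Dirichlet. The diagonal entries $V(i,\cdot)$ are locally integrable on $\bar I$, and $V(i,x)\geq|x|^{\mf a}-C$ for some $\mf a\in(0,1]$ and $C>0$.
\end{assumption}

The operator $H$ is defined by its quadratic form and has compact resolvent. We fix $c_0$ so large that the form $\mc E_0$ of $H_0=H+c_0$ satisfies
\begin{equation}\label{Coercive}
\mc E_0(f)\geq\tfrac14\|f'\|_2^2+\|f\|_2^2+\|V_+^{1/2}f\|_2^2.
\end{equation}

\begin{definition}
For a continuous $W:\bar I\to\mbb S$, extended to $\mbb R$ by its boundary values, let
\[k_\theta(W;R)=\sup\left\{\frac{|W(x)-W(y)|}{|x-y|^\theta}:|x|,|y|\leq R,\ 0<|x-y|\leq1\right\}.\]
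We call $\xi=W'$ \emph{tame} if, for some $\theta\in(0,1)$, we have $k_\theta(W;R)=O(R^\eps)$ as $R\to\infty$ for every $\eps>0$.

We call $\xi$ a \emph{matrix white noise} if the $W_{i,j}$, $i\leq j$, are independent Brownian motions, real with variance $\sigma^2>0$ for $i=j$, and with $\beta$ independent real components of variance $\upsilon^2/\beta>0$ for $i<j$. It is \emph{isotropic}, or of GOE/GUE/GSE type, if $W/\sigma$ is a standard Brownian motion in $\mbb S$. This means that $r=1$ or $\upsilon^2=\beta\sigma^2/2$.
\end{definition}

By the Borel-Cantelli lemma, a matrix white noise is almost surely tame, with any $\theta<1/2$. As in \cite{RRV}, write
\begin{equation}\label{Split}
\xi=g_0+g_1',\qquad g_0(x)=W(x+1)-W(x),\qquad g_1(x)=W(x)-\int_x^{x+1}W(y)\dd y,
\end{equation}
and define $\xi(f)=\int f^*\xi f$ by integrating $g_1'$ by parts. If $\xi$ is tame, then $g_0$ and $g_1$ grow more slowly than any power. So this form has relative bound zero with respect to $\mc E_0$, and the form sum $\hat H=H+\xi$ is self-adjoint with compact resolvent. For white noise, this is the operator of \cite{GL}.

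\subsection{Stochastic Processes}

Let $Z$ be a Brownian motion in $\bar I$, reflected at the boundary, with transition density $\Pi_Z$. We write $\mbf E^x$ for expectation when $Z_0=x$, and $\mbf E^{x,y}_t$ for the bridge from $x$ to $y$ in time $t$. For $c\in\partial I$, let
\[\mf L^c_{u,s}=\lim_{\eps\to0}\frac1{2\eps}\int_u^s\mbf 1_{\{|Z_\tau-c|<\eps\}}\dd\tau.\]
Let $D_{u,s}$ be the diagonal matrix with entries
\[\exp\left(-\int_u^sV(i,Z_\tau)\dd\tau+\bar\alpha_i\mf L^0_{u,s}+\bar\beta_i\mf L^b_{u,s}\right),\]
where absent endpoints are omitted and $-\infty\cdot0=0$. The scalar Feynman-Kac formula \cite[Theorem 5.4]{GL21}, applied to each component, says that
\begin{equation}\label{ScalarFK}
\e^{-tH}\text{ has the kernel }\Pi_Z(t;x,y)\,\mbf E^{x,y}_t[D_{0,t}].
\end{equation}

Now fix a tame $\xi=W'$, and $\gamma$ with $\frac12<\gamma<\frac{1+\theta}2$. Let $W_n$ interpolate $W$ linearly on $2^{-n}\mbb Z\cap[-n,n]$ and be constant on each side of $[-n,n]$. Put $A^n_s=\int_0^sW_n'(Z_u)\dd u$.

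\subsection{The Formula}

\begin{theorem}\label{FK}
The following holds for every tame $\xi$ and every $t>0$.
\begin{enumerate}
\item Under each bridge law, $A^n$ converges in probability in $C^\gamma[0,t]$ to a process $A$. The Young equation
\begin{equation}\label{Young}
\mc M_s=D_{0,s}-\int_0^s\mc M_u\dd A_u\,D_{u,s},\qquad0\leq s\leq t,
\end{equation}
has a unique solution of finite $1/\gamma$-variation, and $\mc M_t$ is square integrable.
\item The operator $\e^{-t\hat H}$ has the kernel
\[\hat K(t;x,y)=\Pi_Z(t;x,y)\,\mbf E^{x,y}_t[\mc M_t],\]
and
\[\Tr\big[\e^{-t\hat H}\big]=\int_I\tr\hat K(t;x,x)\dd x<\infty.\]
\end{enumerate}
In particular, for a matrix white noise, these statements hold for all $t>0$ on a single event of probability one.
\end{theorem}

\begin{remark}
The trace formulas of \cite{GL} compute the joint moments of the random variables identified in (2). Since Theorem \ref{FK} is deterministic in $\xi$, it also covers noises that are fractional, non-Gaussian, or correlated across entries, provided that they are tame.
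\end{remark}

\section{Main Results Part 2. The Threshold for Rigidity}\label{S3}

\begin{definition}
Let $\La=\sum_n\delta_{\la_n(\hat H)}$. We say that $\La$ is \emph{rigid on} a Borel set $\mc K$ if $\La(\mc K)$ is almost surely equal to a measurable function of $\La|_{\mc K^c}$. Following \cite{GL}, we say that $\La$ is \emph{number rigid} if it is rigid on every Borel set that is bounded above.
\end{definition}

\begin{theorem}\label{Rigid}
Let $\xi$ be any matrix white noise. If
\begin{equation}\label{Series}
\sum_{n\geq1}\frac{|\la_n(H)|^{3/2}}{n^2}=\infty,
\end{equation}
then $\La$ is number rigid. Condition \eqref{Series} always holds in Case 3. It holds in Cases 1 and 2 if $V(i,x)\geq v(|x|)$ for all $i$ and all large $|x|$, where $v\geq0$ is nondecreasing and $\int_1^\infty v(x)x^{-2}\dd x=\infty$.
\end{theorem}

\begin{theorem}\label{Threshold}
Consider Case 1 or Case 2, with any $r$, $\mbb F$ and boundary parameters. Let $\xi$ be an isotropic matrix white noise. Suppose that $V(i,x)=v(|x|)$ for all $i$, where $v\in L^2_{\mathrm{loc}}[0,\infty)$ is concave on some half-line $[x_0,\infty)$.
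\begin{enumerate}
\item If $\int_1^\infty v(x)x^{-2}\dd x=\infty$, then $\La$ is number rigid.
\item If $\int_1^\infty v(x)x^{-2}\dd x<\infty$, then there is a bounded interval on which $\La$ is not rigid.
\end{enumerate}
\end{theorem}

So the threshold is the same if one defines rigidity with bounded sets, as in \cite{GP}. For isotropic noise and $a,c>0$, the two theorems show that $v(x)=x^a$ gives rigidity exactly when $a\geq1$, and that $v(x)=x/\log^c(2+x)$ gives rigidity exactly when $c\leq1$.

\section{Proof of Theorem \ref{FK}: Pathwise Feynman-Kac Formula}\label{S4}

We solve \eqref{Young} deterministically, bound the moments of the solution, and pass to the limit from bounded potentials. Let $p=1/\gamma<2$, and let $[\,\cdot\,]$ be the $\gamma$-H\"older seminorm. Constants may depend on $t$ and $W$, but not on $n,x,y$.

\subsection{Step 1. The Young Equation}

Let $\bar c=\max_i\max\{0,\bar\alpha_i,\bar\beta_i\}$ and
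\[\omega_s=\exp\left(-\int_0^s\min_iV(i,Z_u)\dd u+\bar c\sum_{c\in\partial I}\mf L^c_{0,s}\right).\]

\begin{lemma}\label{YoungLemma}
For almost every path $Z$ and every $A\in C^\gamma[0,t]$, equation \eqref{Young} has a unique solution of finite $p$-variation. It depends continuously on $A$, and $|\mc M_t|\leq C\omega_t\exp(C[A]^p)$.
\end{lemma}

\begin{proof}
The function $\omega$ is positive, continuous, and of bounded variation. Replace $\mc M_s$ by $\mc M_s/\omega_s$ and $D_{u,s}$ by $D_{u,s}\omega_u/\omega_s$. Each diagonal entry $\delta_{u,s}$ of $D_{u,s}$ then lies in $[0,1]$, is nondecreasing in $u$, and is nonincreasing in $s$. For continuous $Y$,
\[\int_a^s\delta_{u,s}\dd Y_u=\int_0^1\big(Y_s-Y_{\phi_\ell(s)}\big)\dd\ell,\qquad\phi_\ell(s)=\inf\{u\in[a,s]:\delta_{u,s}>\ell\}.\]
Each $\phi_\ell$ is nondecreasing. So the $p$-variation seminorm of the left side, as a function of $s$, is at most twice that of $Y$.

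Let $\|\cdot\|_*$ be the sum of the supremum norm and the $p$-variation seminorm on $[a,a']$. Taking $Y=\int_a^\cdot\mc M\dd A$ and using Young's inequality \cite{Yo}, we get
\[\left\|\int_a^\cdot\mc M_u\dd A_u\,D_{u,\cdot}\right\|_*\leq C[A](a'-a)^\gamma\|\mc M\|_*.\]
Since $D_{u,a}D_{a,s}=D_{u,s}$, the equation on $[a,a']$ reads $\mc M_s=\mc M_aD_{a,s}-\int_a^s\mc M_u\dd A_uD_{u,s}$. If $C[A](a'-a)^\gamma\leq\frac12$, this is a contraction that depends continuously on $A$, and its fixed point satisfies $\|\mc M\|_*\leq C|\mc M_a|$. At most $1+C[A]^p$ such intervals are needed to cover $[0,t]$.
\end{proof}

\subsection{Step 2. The Additive Functional}

Let $X$ be a real Brownian motion started at $x$. For continuous $w:\mbb R\to\mbb S$, put
\[A^w_s=2\int_{X_0}^{X_s}w(y)\dd y-2\int_0^sw(X_u)\dd X_u.\]
If $w$ is Lipschitz, then $A^w_s=\int_0^sw'(X_u)\dd u$ by It\^o's formula.

Suppose that $k=k_\theta(w;\infty)<\infty$. For $u<s\leq t$, let $\delta=\min\{1,\sqrt{s-u}\}$. Averaging at scale $\delta$ gives $w=w_1+w_2$ with $|w_1'|\leq k\delta^{\theta-1}$ and $|w_2|\leq k\delta^\theta$. Use the time integral for $w_1$ and the definition for $w_2$. This shows that $A^w_s-A^w_u$ has sub-Gaussian norm at most $Ck(s-u)^{(1+\theta)/2}$. Dyadic chaining then gives
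\begin{equation}\label{SubG}
\mbf E^x\exp\big([A^w]^2/Ck^2\big)\leq2.
\end{equation}

Realize $Z$ as $\pi(X)$, where $\pi:\mbb R\to\bar I$ is the folding map. Let $\tilde W$ be a continuous function that differs from $\pi'\cdot(W\circ\pi)$ by a constant on each interval where $\pi$ is affine. Define $\tilde W_n$ in the same way. Then $A^n=A^{\tilde W_n}$, and
\[k_\theta(\tilde W_n;R)\leq Ck_\theta(W;R+1),\qquad k_{\theta'}(\tilde W_n-\tilde W;R)\to0\quad\text{for }\theta'<\theta.\]
On the event $\{\sup_{s\leq t}|X_s-x|<R\}$, we may take all these functions to be constant on each side of $[x-R,x+R]$. Thus \eqref{SubG}, with $\theta'$ close to $\theta$, shows that $A^n\to A^{\tilde W}$ in probability in $C^\gamma[0,t]$.

Next, split according to the integer $R\geq1$ with $R-1\leq\sup_{s\leq t}|X_s-x|<R$. Use Cauchy-Schwarz, \eqref{SubG}, and the inequality $cu^p\leq u^2/(2Ck^2)+C'k^{2p/(2-p)}$. By tameness, for all $c>0$ and $\eps\in(0,1)$,
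\[\mbf E^x\e^{c[A^n]^p}\leq C\sum_{R\geq1}\e^{-(R-1)^2/4t+C(|x|+R)^\eps}\leq C\e^{C|x|^\eps}.\]
We also have $V(i,Z_s)\geq|x|^{\mf a}-|X_s-x|^{\mf a}-C$, and the boundary local times have all exponential moments, uniformly in $x$. Taking $\eps<\mf a$, we obtain for every $c>0$
\begin{equation}\label{HalfBound}
\mbf E^x\big[\omega_t^4\e^{c[A^n]^p}\big]\leq C\e^{-t|x|^{\mf a}}.
\end{equation}

\subsection{Step 3. Bridges}

The first half of a bridge has density at most $C/\Pi_Z(t;x,y)$ with respect to $Z$ started at $x$. The same is true of the reversed second half and $Z$ started at $y$. Hence $A^n$ also converges in probability under the bridge law.

Let $\mc M^n$ solve \eqref{Young} with $A^n$ in place of $A$, and let $\hat K_n$ be the corresponding kernel. Apply Lemma \ref{YoungLemma}, Cauchy-Schwarz, and \eqref{HalfBound} on each half. This gives
\begin{equation}\label{Dom}
\Pi_Z(t;x,y)\,\mbf E^{x,y}_t\big[|\mc M^n_t|^2\big]\leq C\e^{-c|x|^{\mf a}-c|y|^{\mf a}}
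\end{equation}
for some $c>0$. Since $\mc M^n_t\to\mc M_t$ in probability, part (1) follows. Moreover, $\hat K_n(t;x,y)\to\hat K(t;x,y)$ for all $x,y$, and $|\hat K_n|^2$ is bounded by a multiple of the right side of \eqref{Dom}.

\subsection{Step 4. Identification of the Limit}

Since $W_n'$ is bounded, iterating \eqref{Young} gives the absolutely convergent series
\[\mc M^n_t=\sum_{m\geq0}(-1)^m\int_{0<s_1<\cdots<s_m<t}D_{0,s_1}W_n'(Z_{s_1})D_{s_1,s_2}\cdots W_n'(Z_{s_m})D_{s_m,t}\dd s.\]
By \eqref{ScalarFK} and the Markov property, $\hat K_n$ is therefore the kernel of the Dyson series of $\e^{-t(H+W_n')}$. The series also shows that $\mc M^n$ is multiplicative under concatenation of paths, and that reversing the path replaces $\mc M^n_t$ by its adjoint. Hence, for every $x$,
\begin{equation}\label{CK}
\tr\hat K_n(t;x,x)=\int_I|\hat K_n(t/2;x,y)|^2\dd y.
\end{equation}

Apply \eqref{Split} to $W_n-W$. The resulting functions $g_0,g_1$ tend to zero locally uniformly, and are $O(1+|x|^\eps)$ uniformly in $n$. So the form of $W_n'-\xi$ is bounded by $o(1)\mc E_0$. This implies norm resolvent convergence with a uniform lower bound, and thus $\e^{-t(H+W_n')}\to\e^{-t\hat H}$ in norm.

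By Step 3, $\hat K$ is the kernel of this limit and satisfies \eqref{CK}. Integrating \eqref{CK} over $x$ gives the squared Hilbert-Schmidt norm of $\e^{-t\hat H/2}$, which is $\Tr[\e^{-t\hat H}]$. \qed

\section{Proof of Theorem \ref{Rigid}: Rigidity}\label{S5}

\subsection{Step 1. The Counting Function}

Let $\mc N(\la)$ be the number of eigenvalues of $H_0$ in $(-\infty,\la]$. Since $\frac1{1+\mc N}=\sum_{n>\mc N}\frac1{n(n+1)}$,
\[\int_0^\infty\frac{\sqrt\la}{1+\mc N(\la)}\dd\la=\frac23\sum_{n\geq1}\frac{\la_n(H_0)^{3/2}}{n(n+1)}.\]
So \eqref{Series} says that this integral diverges.

In Case 3, \eqref{Coercive} gives $\mc N(\la)=O(\sqrt\la)$, which suffices. In Cases 1 and 2, suppose that $V\geq v(|x|)$ for $|x|\geq x_0\geq1$, and put $x(\la)=\inf\{x\geq x_0:v(x)\geq\la\}$. Neumann bracketing at $\pm x(\la)$ in \eqref{Coercive} gives $1+\mc N(\la)\leq Cx(\la)\sqrt\la$ for $\la\geq1$. By Tonelli's theorem,
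\[\int_0^\infty\frac{\mathrm d\la}{x(\la)}=\int_{x_0}^\infty\frac{v(x)}{x^2}\dd x.\]
This proves the last two assertions of the theorem.

\subsection{Step 2. A Lipschitz Estimate}

Assume \eqref{Series}. Put $\mc N_j=1+\mc N(2^{j+3})$ and $a_j=2^{3j/2}/\mc N_j$, so that $\sum_ja_j=\infty$. For each $n$, choose $n'$ with $s_n=\sum_{j=n}^{n'}a_j\geq n$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[\phi_n(\la)=\frac1{s_n}\sum_{j=n}^{n'}a_j\chi(2^{-j}\la),\qquad F_n(\xi)=\Tr\phi_n(H+\xi).\]
Let $\mc G_\nu$ be the event that $|\xi(f)|\leq\frac14\mc E_0(f)+\nu\|f\|_2^2$ for all $f$. Its probability tends to one as $\nu\to\infty$. We claim that for $n\geq n_0(\nu,R)$,
\begin{equation}\label{Lip}
|F_n(\xi+h)-F_n(\xi)|\leq CRn^{-1/2}\qquad\text{if }\xi\in\mc G_\nu\text{ and }\|h\|_{L^2(I,\mbb S)}\leq R.
\end{equation}

We use the inequality $\|f\|_\infty^2\leq C\|f\|_2(\|f'\|_2+\|f\|_2)$. It gives $\hat H+uh\geq\frac12H_0-C_{\nu,R}$ for $u\in[0,1]$. Let $(\la_k,\psi_k)$ be the normalized eigenpairs of $\hat H+uh$, and let $\rho_j=\sum_{\la_k\leq2^{j+1}}|\psi_k|^2$. For large $j$, every unit vector $f$ in the span of these $\psi_k$ has $\mc E_0(f)\leq2^{j+3}$, and hence $\|f\|_\infty^2\leq C2^{j/2}$. By the min-max principle, and by maximizing each $|f(i,x)|$ over such $f$,
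\[\|\rho_j\|_1\leq\mc N_j,\qquad\|\rho_j\|_\infty\leq C2^{j/2}.\]
First-order perturbation theory gives
\[\left|\frac{\mathrm d}{\mathrm du}F_n(\xi+uh)\right|=\left|\sum_k\phi_n'(\la_k)\int_I\psi_k^*h\psi_k\right|\leq\frac{CR}{s_n}\Bigg\|\sum_{j=n}^{n'}a_j2^{-j}\rho_j\Bigg\|_2.\]
The square of the last norm is at most
\[C\sum_{n\leq j\leq l\leq n'}a_ja_l2^{-j-l}\mc N_j2^{l/2}=C\sum_{n\leq j\leq l\leq n'}2^{(j-l)/2}a_l\leq Cs_n.\]
This proves \eqref{Lip}.

\subsection{Step 3. Concentration}

The Cameron-Martin space of $\xi$ is $L^2(I,\mbb S)$, with an equivalent norm. By Borell's inequality \cite{Bo}, adding the $L^2$ ball of radius $R$ to an event of probability at least $1/4$ gives probability at least $1-\delta(R)$, where $\delta(R)\to0$ as $R\to\infty$.

Let $m_n$ be a median of $F_n$, and choose $\nu$ so that $\mc G_\nu$ has probability at least $3/4$. Apply Borell's inequality to $\mc G_\nu\cap\{F_n\leq m_n\}$ and to $\mc G_\nu\cap\{F_n\geq m_n\}$. With \eqref{Lip}, this shows that $F_n-m_n\to0$ in probability, hence almost surely along a deterministic subsequence.

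If $\mc K$ is bounded above, then $\phi_n=1$ on $\mc K$ for large $n$. Along that subsequence,
\[\La(\mc K)=\lim_n\left(m_n-\int_{\mc K^c}\phi_n\dd\La\right)\]
almost surely, and the right side depends only on $\La|_{\mc K^c}$. \qed

\section{Proof of Theorem \ref{Threshold}: Failure of Rigidity}\label{S6}

\subsection{Proof Outline}\label{Outline}

An eventually concave function that tends to infinity is eventually increasing. So part (1) follows from Theorem \ref{Rigid}, and from now on we assume that $\int_1^\infty v(x)x^{-2}\dd x<\infty$.

We work with $2\hat H=-\partial_x^2+q$ and rename $2v$ as $v$. On the half-line,
\[q=v+\vs B',\]
where $\vs=2\sigma$ and $B$ is a standard Brownian motion in $\mbb S$. Let $\mbf P$ be the law of $q$. By a \emph{potential} we mean the distributional derivative of a continuous $\mbb S$-valued function. In Case 1, the two halves $q(\pm\,\cdot)$ are independent with law $\mbf P$.

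Rigidity depends only on the null sets of $\mbf P$. By the Cameron-Martin theorem, these do not change when we add an $L^2$ function to $v$. Since $v\to\infty$ and $v'\downarrow0$, we may replace $v$ on a long initial interval by a tangent line. We can therefore assume that $v$ is concave, increasing and Lipschitz on $[0,\infty)$, and larger than any prescribed positive constant.

\begin{definition}
Consider a random tuple whose coordinates are potentials on $[0,\infty)$ and points of smooth manifolds. We call it \emph{generic} if its law is absolutely continuous with respect to the product of copies of $\mbf P$ and volume measures. A potential on $\mbb R$ is generic if the pair of its halves is.
\end{definition}

Genericity is preserved when we condition on an event of positive probability or drop coordinates. By Fubini's theorem, it is also preserved when we apply a submersion to some finite-dimensional coordinates, for each fixed value of the others. Proposition \ref{Key} below can be applied with the other coordinates fixed in the same way.

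It suffices to construct
\begin{equation}\label{Goal}
\begin{gathered}
\text{two coupled generic potentials, the spectrum of one being that}\\
\text{of the other plus a finite, nonzero number of points.}
\end{gathered}
\end{equation}
Indeed, some bounded interval $\mc K$ contains all the added points with positive probability. A formula for $\La(\mc K)$ in terms of $\La|_{\mc K^c}$ would hold almost surely for both potentials, which is impossible.

Section \ref{Darboux} introduces the transformations and states that they preserve genericity. Sections \ref{Half} and \ref{Line} then prove \eqref{Goal} on the half-line and on the line.

\subsection{Darboux Transformations}\label{Darboux}

Let $\Om$ be the set of potentials $q=v+g_0+g_1'$ on $[0,\infty)$, where $g_0$ is locally bounded, $g_1$ is continuous, and $g_0=o(v)$, $g_1=o(\sqrt v)$ at infinity. By \eqref{Split}, $\mbf P(\Om)=1$. Let $\mathscr P$ be the set of continuous paths $P:[0,\infty)\to\mbb S$ with $P/\sqrt v\to1$.

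A \emph{solution for $q$ at energy $z$} is an $\mbb F^r$-valued solution of $-f''+qf=zf$. If $q=Q'$, this is a linear system for $(f,f'-Qf)$ with continuous coefficients. So solutions are $C^1$ and are determined by $f(0)$ and $f'(0)$.

For $q\in\Om$ and $f',\sqrt vf\in L^2$, let $\mc F_{q,x}(f)=\int_x^\infty(|f'|^2+f^*qf)$, with $g_1'$ integrated by parts. By Cauchy-Schwarz, this is a perturbation of $\mc F_{v,x}$ of relative bound zero, and
\begin{equation}\label{FormAsy}
\mc F_{q-\la,x}=(1+o(1))\mc F_{v,x}\qquad\text{as }x\to\infty,
\end{equation}
uniformly in $f$, for each $\la$. Testing the equation against $\chi^2f$ for cutoffs $\chi$ shows that every $L^2$ solution has $f',\sqrt vf\in L^2$.

Let $\Om_\la$ be the set of $q\in\Om$ whose Dirichlet spectrum lies in $(\la,\infty)$. For such $q$, the minimizer of $\mc F_{q-\la,x}$ subject to $f(x)=y$ is the unique $L^2$ solution at energy $\la$ with that value. It satisfies $f'=Mf$, where the Hermitian matrix $M$ is given by
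\begin{equation}\label{Weyl}
-y^*M(x)y=\min\{\mc F_{q-\la,x}(f):f(x)=y\},
\end{equation}
and $M'+M^2=q-\la$. Write $m_\la(q)=M(0)$. This matrix is smooth in $\la$. By \eqref{Weyl}, it satisfies $y^*(\partial_\la m_\la)y=\|f\|_2^2$, and it tends to $-\infty$ as $\la\to-\infty$.

We call $(q,p)\in\Om\times\mbb S$ \emph{$\la$-admissible} if $q\in\Om_\la$ and $p>m_\la(q)$.

\begin{lemma}\label{Det}
Fix $\la\in\mbb R$. For $P\in\mathscr P$, put $q^\pm=\la+P^2\pm P'$.
\begin{enumerate}
\item The map $P\mapsto q^-$ is a bijection from $\mathscr P$ to $\Om_\la$, with inverse $q\mapsto-M$.
\item Let $y(0)$ be an $r\times k$ matrix of rank $k$. The solution of $y'=(P-\frac12yy^*)y$ is global, and $y^*y/(2\sqrt v)\to1$. The matrix $K=yy^*$ solves
\begin{equation}\label{Keq}
K'=PK+KP-K^2,
\end{equation}
and $N=K-P$ solves $N'+N^2=q^--\la$.
\item The map $P\mapsto(q^+,P(0))$ is a bijection from $\mathscr P$ to the $\la$-admissible pairs.
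\item For $z\neq\la$, the relations
\[g=f'-Pf,\qquad g'+Pg=(\la-z)f\]
give a bijection between solutions $f$ for $q^+$ and solutions $g$ for $q^-$ at energy $z$. Moreover, $f\in L^2$ if and only if $g\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $g_1=\pm(P-\sqrt v)$ shows that $q^\pm\in\Om$. Integration by parts gives
\begin{equation}\label{Factor}
\mc F_{q^\pm-\la,0}(f)=\|f'\mp Pf\|_2^2\mp f(0)^*P(0)f(0).
\end{equation}

(1) By \eqref{Factor}, $q^-\in\Om_\la$. The solutions of $f'=-Pf$ are $L^2$ solutions for $q^-$, so $M=-P$. Conversely, let $q\in\Om_\la$. The minimum of $\mc F_{v,x}$ subject to $f(x)=y$ is $(1+o(1))\sqrt{v(x)}|y|^2$, since $v$ is increasing and Lipschitz. By \eqref{FormAsy} and \eqref{Weyl}, $-M\in\mathscr P$.

(2) The bound $(|y|^2)'\leq2|P||y|^2$ rules out explosion. The rank is constant, because $y$ solves the linear equation $y'=(P-\frac12K)y$. The matrix $J=(y^*y)^{-1}$ satisfies $J'=1-2Jy^*PyJ$. So for a fixed unit vector $u$, the function $j=u^*Ju$ satisfies $j'=1-(2+o(1))\sqrt v\,j$. It follows that $\sqrt v\,j\to\frac12$. The equations for $K$ and $N$ follow by differentiation.

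(3) No nonzero solution of $f'=Pf$ is in $L^2$, so \eqref{Factor} shows that $(q^+,P(0))$ is admissible. The map is injective by uniqueness for the Riccati equation. Given an admissible $(q,p)$, apply (2) to the path $-M$, with $k=r$ and $K(0)=p-m_\la(q)$. Then $K+M\in\mathscr P$ is the required preimage.

(4) The first-order system is equivalent to each of the two second-order equations. The last claim holds because $|P|\leq C\sqrt v$ and $L^2$ solutions lie in the form domain.
\end{proof}

We thus obtain a bijection from the $\la$-admissible pairs to $\Om_\la$, namely
\[\D_\la(q,p)=q-2P',\qquad\text{where }P'+P^2=q-\la,\quad P(0)=p.\]
It satisfies $m_\la(\D_\la(q,p))=-p$. The following result is proved in Section \ref{S7}.

\begin{proposition}\label{Key}
Fix $\la\in\mbb R$.
\begin{enumerate}
\item If $(q,p)$ is generic and $\la$-admissible, then $\D_\la(q,p)$ is generic.
\item If $q$ is generic and lies in $\Om_\la$, then $\D_\la^{-1}(q)$ is generic.
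\item Let $(q,p,\Ga)$ be generic, where $(q,p)$ is $\la$-admissible with path $P$, and $\Ga$ lies in the manifold of positive semidefinite matrices of rank $k$. If $K$ solves \eqref{Keq} with $K(0)=\Ga$, then $q-2K'$ is generic.
\end{enumerate}
\end{proposition}

\subsection{The Half-Line}\label{Half}

Let $E\subset\mbb F^r$ be a subspace. A subscript $E$ denotes the projection of a vector onto $E$, or the compression of a matrix to $E$. For a Hermitian operator $w$ on $E$, let $\La(q;E,w)$ be the eigenvalue counting measure of $-\partial_x^2+q$ with the boundary condition
\[f(0)\in E,\qquad f'(0)_E=wf(0).\]
Every boundary condition in Case 2 has this form.

\begin{proposition}\label{Insert}
Fix $E$ and $w$. Let $(q,w')$ be generic, with $w'$ Hermitian on $E^\perp$. On an extension of the probability space, there is a generic $\tilde q$ such that $\La(\tilde q;E,w)$ is $\La(q;E^\perp,w')$ plus $\dim E$ points.
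\end{proposition}

This implies \eqref{Goal}. The construction below is measurable in $w$. So if $w$ is an independent Gaussian matrix, then $(\tilde q,w)$ is generic, and the proposition can be iterated. Start from a generic $(q,w')$. One application gives the prescribed boundary condition $(E,w)$ and adds $\dim E$ points. Alternatively, pass through $(E,w_1)$ and $(E^\perp,w_2)$, with $w_1,w_2$ independent Gaussians, and end at $(E,w)$. This adds $\dim E+r$ points. The two spectra then agree outside a finite set, on which their counts differ by $r$. The argument following \eqref{Goal} uses only this property.

In the proof, we first insert one eigenvalue of multiplicity $k=\dim E$. We then split it, one eigenvalue at a time, to obtain a generic potential.

\subsubsection{Step 1. A Multiple Eigenvalue}

For $p\in\mbb S$, let $\Ga=p_E+w$. Let $\mc R_j$ be the manifold of those $p$ for which $\Ga$ is positive semidefinite of rank $j$. For a $\la$-admissible $(q,p)$ with $p\in\mc R_j$, put
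\[\La[q,p]=\La(\D_\la(q,p);E,w).\]
Since $m_\la(\D_\la(q,p))=-p$, the multiplicity of $\la$ in $\La[q,p]$ is $\dim\ker\Ga=k-j$. By Lemma \ref{Det}(4), the multiplicity of $z\neq\la$ is the dimension of the space of $L^2$ solutions $f$ for $q$ at energy $z$ such that, at $x=0$,
\begin{equation}\label{BC}
g:=f'-pf\in E,\qquad\Ga g=(\la-z)f_E.
\end{equation}
Among all solutions, \eqref{BC} defines a subspace of dimension $r$.

For $j=0$, \eqref{BC} is the boundary condition $(E^\perp,p_{E^\perp})$. By admissibility, $\la$ is not an eigenvalue of $q$ with that condition. Hence
\[\La[q,p]=\La(q;E^\perp,p_{E^\perp})+k\delta_\la\qquad\text{for }p\in\mc R_0.\]
Given $(q,w')$, take $p_E=-w$, $p_{E^\perp}=w'$, and an independent Gaussian off-diagonal block. Then $(q,p)$ is generic in $\Om\times\mc R_0$. Let $\la$ be the largest negative integer for which this pair is admissible, and condition on its value.

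It remains to prove the following claim for $1\leq j\leq k$. \emph{If $(\hat q,\hat p)$ is generic in $\Om\times\mc R_{j-1}$ and $\la$-admissible, then there are a $\la$-admissible $(q,p)$, generic in $\Om\times\mc R_j$, and a random $\mu$, such that}
\begin{equation}\label{Move}
\La[q,p]=\La[\hat q,\hat p]-\delta_\la+\delta_\mu.
\end{equation}
Indeed, $\mc R_k$ is open in $\mbb S$. So after $k$ steps, $\tilde q=\D_\la(q,p)$ is generic by Proposition \ref{Key}(1).

\subsubsection{Step 2. Construction}

Let $\hat\Ga=\hat p_E+w$. Choose $a_0$ uniformly on the unit sphere of $\ker\hat\Ga\subset E$. Choose $\mu$ uniformly in $(\la,\la+\eps)$, where $\eps=\eps(\hat q,\hat p)>0$ is small. Put
\[\hat m=m_\mu(\hat q),\qquad S=\hat p-\hat m,\qquad G=(S^{-1})_E.\]
For small $\eps$, we have $\hat q\in\Om_\mu$ and $S>0$. Let $a$ be the positive multiple of $a_0$ with $a^*Ga=\mu-\la$, and let $y=S^{-1}a$. Let $\psi$ be the $L^2$ solution for $\hat q$ at energy $\mu$ with $\psi(0)=y$.

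As $\mu\downarrow\la$, we have $y\to0$ uniformly in $a_0$. We can thus choose $\eps$ so that $\|\psi\|_2<1$, and so that $\mu-\la$ is smaller than every positive eigenvalue of $G^{-1/2}\hat\Ga G^{-1/2}$.

Let $\hat P\in\mathscr P$ be the path with $\hat q=\mu+\hat P^2-\hat P'$. Define
\[K(x)=\frac{\psi(x)\psi(x)^*}{1-\int_0^x|\psi|^2},\qquad P=\hat P-K.\]
Since $K$ is bounded, $P\in\mathscr P$. Since $\psi'=-\hat P\psi$, we have $K'=-\hat PK-K\hat P+K^2$. Therefore
\[q^\circ:=\mu+\hat P^2+\hat P'=\mu+P^2+P'.\]
In particular, $\hat q=\D_\mu(q^\circ,-\hat m)$. Now set
\[m=\hat m+yy^*,\qquad q=\D_\mu(q^\circ,-m)=\mu+P^2-P',\qquad p=\hat p+yy^*.\]
Then $m_\mu(q)=m$ and $p-m=S>0$. As $m_\la(q)\leq m$, the pair $(q,p)$ is $\la$-admissible. Since $y_E=Ga$,
\begin{equation}\label{Pencil}
G^{-1/2}\Ga G^{-1/2}=G^{-1/2}\hat\Ga G^{-1/2}+(G^{1/2}a)(G^{1/2}a)^*.
\end{equation}
The vector $G^{1/2}a$ lies in the kernel of the first summand and has squared length $\mu-\la$. So $p\in\mc R_j$, and $\mu-\la$ is the smallest positive eigenvalue of \eqref{Pencil}. This eigenvalue is simple.

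\subsubsection{Step 3. The Spectrum}

By Step 1, the multiplicity of $\la$ drops by one. At $z=\mu$, the $L^2$ solutions satisfy $g=-Sf$ at the origin, for both pairs. So \eqref{BC} becomes $g\in E$ and $\Ga g=(\mu-\la)Gg$. By \eqref{Pencil}, the multiplicity of $\mu$ rises by one.

Now let $z\neq\la,\mu$. Given a solution $\hat f$ for $\hat q$ at energy $z$, put
\[u=\hat f'+\hat P\hat f,\qquad f=\frac{u'-Pu}{\mu-z}=\hat f+\frac{Ku}{\mu-z}.\]
By two applications of Lemma \ref{Det}(4), the map $\hat f\mapsto f$ is a bijection onto the solutions for $q$. It preserves square integrability in both directions, and $f'+Pf=u$.

At $x=0$, we have $\hat g=u-S\hat f$ and $g=u-Sf$. Suppose that $\hat f$ satisfies \eqref{BC} for $\hat p$. Then $\hat f_E$ is in the range of $\hat\Ga$, so $a^*\hat f=0$ and $y^*u=y^*\hat g$. With $c=y^*\hat g/(\mu-z)$, we get $f=\hat f+yc$ and $g=\hat g-ac\in E$. Using $\hat\Ga a=0$ and $y^*a=\mu-\la$,
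\[\Ga g=\hat\Ga\hat g+y_E\big(y^*\hat g-(\mu-\la)c\big)=(\la-z)(\hat f_E+y_Ec)=(\la-z)f_E.\]
Thus $f$ satisfies \eqref{BC} for $p$. The converse holds because both subspaces have dimension $r$. This proves \eqref{Move}.

\subsubsection{Step 4. Genericity}

The tuple $(\hat q,\hat p,a_0,\mu)$ is generic, with $(\hat p,a_0)$ in the sphere bundle of $\ker\hat\Ga$. By Proposition \ref{Key}(2) at each fixed $\mu$, so is $(q^\circ,\hat m,\hat p,a_0,\mu)$. Changing variables, $(q^\circ,S,\hat p,a)$ is generic.

For fixed $S$, the map $(\hat p,a)\mapsto p$ is a submersion into $\mc R_j$. Indeed, it has a smooth local right inverse through each of our points: take a suitably normalized eigenvector for the simple eigenvalue in \eqref{Pencil} to recover $a$, and put $\hat p=p-S^{-1}aa^*S^{-1}$. Hence $(q^\circ,S,p)$ is generic, and so is $(q^\circ,m,p)$.

Let $\tau(m,p)$ be the smallest positive eigenvalue of $G^{-1/2}\Ga G^{-1/2}$, where $G=((p-m)^{-1})_E$. It is smooth near our points, and $\mu=\la+\tau(m,p)$. Differentiating $\Ga a=\tau Ga$ and using $a^*Ga=\tau$ gives
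\begin{equation}\label{dtau}
\mathrm d\tau=\tau^{-1}a^*(\mathrm d\Ga)a+y^*(\mathrm dp-\mathrm dm)y.
\end{equation}
Use coordinates $(t,\bar p)$ on $\mc R_j$, where $t=\tr\Ga$ and $\bar p$ consists of $\Ga/t$ and the blocks of $p$ other than $p_E$. By \eqref{dtau}, $\partial_t\tau>0$. We may therefore replace $t$ by $\mu$, so $(q^\circ,m,\mu,\bar p)$ is generic. By Proposition \ref{Key}(1) at each fixed $\mu$, so is $(q,\mu,\bar p)$.

Finally, fix $(q,\bar p)$. The variables $t$ and $\mu$ are related by
\[\la+\tau\big(m_\mu(q),t,\bar p\big)-\mu=0.\]
By \eqref{dtau} and $\partial_\mu m_\mu>0$, the left side has positive derivative in $t$ and negative derivative in $\mu$. So the relation is covered by countably many graphs of local diffeomorphisms, and we may replace $\mu$ by $t$. Thus $(q,p)$ is generic. This proves Proposition \ref{Insert}, and with it Case 2.

\subsection{The Line}\label{Line}

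In Case 1, we delete the ground state. Let $q_-,q_+$ be independent with law $\mbf P$, and let $t$ be independent and uniform on $(0,1)$. Put $q_-^t=q_-+t\mbf 1_{[0,1]}$. The potential $q$ on $\mbb R$ with halves $q_-^t$ and $q_+$ is generic by the Cameron-Martin theorem.

Let $\la$ be its lowest eigenvalue. Both halves lie in $\Om_\la$. Otherwise, a Dirichlet ground state extended by zero would be a ground state on $\mbb R$, and hence a nonzero solution vanishing on a half-line. Put
\[p_-=-m_\la(q_-^t),\qquad p_+=-m_\la(q_+),\qquad\Ga=p_-+p_+.\]
By \eqref{Weyl}, $\Ga\geq0$, and evaluation at $0$ identifies the ground states with $\ker\Ga$.

\subsubsection{Step 1. Simplicity}

The eigenvalue $\la$ is simple with positive probability. To see this, take a ground state $\psi$ and let $h=-\psi(0)\psi(0)^*\mbf 1_{[0,\delta]}$. For small $\delta$, the form of $h$ on the ground state space has a simple lowest eigenvalue. So $q+\eps h$ has a simple ground state for small $\eps>0$, and this persists under small $L^2$ perturbations. Countably many Cameron-Martin translates of the event of simplicity therefore cover almost every potential, and the event cannot be null.

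We condition on this event, so that $\Ga$ has rank $r-1$.

\subsubsection{Step 2. Genericity}

Write $q_+=\D_\la(q_+^\circ,p_+)$ and $q_-^t=\D_\la(q_-^\circ,p_-)$, with paths $P_+$ and $P_-$. Write also $p_+=\bar p+s$, with $\bar p$ traceless and $s$ real.

Since $\partial_t\la=\int_{-1}^0|\psi|^2>0$ for the normalized ground state, $(q_-,q_+,\la)$ is generic. By Proposition \ref{Key}(2), so is $(q_-,q_+^\circ,\bar p,s,\la)$.

Now $-s$ is the lowest eigenvalue of $\bar p-m_\la(q_-^t)$. It is simple, and for fixed $(q_-,\bar p,\la)$ it has positive derivative in $t$ by \eqref{Weyl}. So we may replace $s$ by $t$. The Cameron-Martin theorem then shows that $(q_-^t,q_+^\circ,\bar p,\la)$ is generic.

Apply Proposition \ref{Key}(2) to $q_-^t$. For fixed $p_-$, the map $\bar p\mapsto\Ga$ is a diffeomorphism onto the positive semidefinite matrices of rank $r-1$; its inverse takes the traceless part of $\Ga-p_-$. We conclude that $(q_-^\circ,p_-,\Ga,q_+^\circ,\la)$ is generic.

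Let $K$ solve \eqref{Keq} with $P=P_-$ and $K(0)=\Ga$. By Proposition \ref{Key}(3), the potential $\tilde q$ on $\mbb R$ with halves $q_-^\circ-2K'$ and $q_+^\circ$ is generic. In particular, its halves lie in $\Om$ almost surely.

\subsubsection{Step 3. The Spectrum}

For $x\geq0$, put $N(x)=-P_+(x)$ and $N(-x)=P_-(x)-K(x)$. The two definitions agree at $0$. By Lemma \ref{Det}(2), $|N(x)|\leq C\sqrt{v(|x|)}$, and on all of $\mbb R$
\[q=\la+N^2+N',\qquad\tilde q=\la+N^2-N'.\]
As in Lemma \ref{Det}(4), the map $f\mapsto f'-Nf$ identifies the eigenspaces of $q$ and $\tilde q$ at each $z\neq\la$.

An eigenfunction $g$ of $\tilde q$ at $\la$ would satisfy $\|g'+Ng\|_2=0$. Then $g'=P_+g$ on $[0,\infty)$, which is impossible for a nonzero $g\in L^2$. So the spectrum of $q$ is that of $\tilde q$ plus the point $\la$. This proves \eqref{Goal} in Case 1. \qed

\section{Proof of Proposition \ref{Key}: Time Reversal}\label{S7}

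\subsection{Proof Outline}

As explained in Section \ref{Outline}, we may assume that $v\geq\la+1$. Put $\ka=\sqrt{v-\la}$. By concavity, $v'$, $\ka'$ and $\ka'/\ka$ are bounded and nonincreasing, and $\ka'(x)\leq\ka(x)/2x$. Our integrability assumption therefore gives
\begin{equation}\label{Energy}
\int_0^\infty\ka'(x)^2\dd x<\infty.
\end{equation}

We will use the following criterion. Let $\tilde q$ be a potential defined on a measure space with measure $\nu$. Suppose that functions $\rho_L\geq0$, $L\in\mbb N$, satisfy
\begin{equation}\label{Fatou}
\int\rho_L\mbf 1_{\{\tilde q\in\mc A\}}\dd\nu\leq\mbf P(\mc A)\qquad\text{for all events $\mc A$ depending only on }[0,L].
\end{equation}
By Fatou's lemma and the monotone class theorem, the same inequality holds for $\rho=\liminf_L\rho_L$ and all events $\mc A$. So the law of $\tilde q$ on $\{\rho>0\}$ is absolutely continuous with respect to $\mbf P$.

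We obtain $\rho_L$ by comparing a diffusion run forward from $0$ with one run backward from $L$. The next lemma is what keeps $\rho_L$ away from zero. Put
\[d_k=k+\tfrac\beta2k(k-1),\qquad e_k=\tfrac\beta2k(r-k)-d_k.\]
Here $d_k$ is the real dimension of the Hermitian $k\times k$ matrices.

\begin{lemma}\label{Work}
Fix $p\in\mbb S$ and an $r\times k$ matrix $y(0)$ of rank $k\geq1$. Let $q$ have law $\mbf P$. On the event that $(q,p)$ is $\la$-admissible, let $P,y,K$ be as in Lemma \ref{Det}, and let $\Pi$ be the orthogonal projection onto the range of $y$. Almost surely on that event, each of
\[\int_0^Lv'\tr(\Pi P)\dd x\qquad\text{and}\qquad\frac12\int_0^Lv'\tr K\dd x\]
equals $\frac23k\ka(L)^3+\frac14\vs^2e_k\log\ka(L)+O(1)$ as $L\to\infty$, with a random implied constant.
\end{lemma}

\subsection{Proof of Lemma \ref{Work}}

The process $U=P-\ka$ solves
\[\mathrm dU=-(2\ka U+U^2+\ka')\dd x+\vs\dd B\]
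up to its explosion time. On our event there is no explosion, and $U=o(\ka)$.

Let $U^0(x)=\vs\int_0^x\e^{-2\int_s^x\ka}\dd B(s)$. A time change and the law of the iterated logarithm give $|U^0|=O(\sqrt{\log x/\ka})$. This is $O(\ka^{-1/3})$ by Assumption \ref{A}. The difference $R=U-U^0$ satisfies $R'=-2\ka R-U^2-\ka'$ and $R=o(\ka)$. Hence $|R|'\leq-\ka|R|+C$ for large $x$, and $R=O(1/\ka)$. We conclude that
\begin{equation}\label{Usmall}
U=O(\ka^{-1/3}).
\end{equation}

Let $\Pi^\perp=1-\Pi$. The equation for $y$ gives $\Pi'=\Pi^\perp U\Pi+\Pi U\Pi^\perp$. Put $T=\tr(\Pi U)$ and $\mc Q=|\Pi^\perp U\Pi|^2-|\Pi U\Pi|^2$. By It\^o's formula and isotropy,
\begin{align}
\mathrm dT&=(-2\ka T+\mc Q-k\ka')\dd x+\mathrm dX_1,\label{Ito1}\\
\mathrm d\mc Q&=\big(-4\ka\mc Q+\vs^2e_k+O(|U|^3+\ka'|U|)\big)\dd x+\mathrm dX_2.\label{Ito2}
\end{align}
Here $X_1,X_2$ are local martingales with $\mathrm d\langle X_i\rangle\leq C(1+|U|^2)\dd x$.

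Integrate \eqref{Ito1} against $\ka'$ and \eqref{Ito2} against $\ka'/4\ka$. The left sides are $O(1)$ after integration by parts, because $T$ and $\mc Q$ are bounded and the weights are bounded and monotone. The stochastic integrals converge, because their quadratic variations are finite by \eqref{Energy}. The error term is integrable by \eqref{Energy}, \eqref{Usmall}, and $\int\ka'\ka^{-2}<\infty$. Since $v'=2\ka\ka'$, we obtain
\[\int_0^Lv'T\dd x=\int_0^L\ka'\mc Q\dd x+O(1)=\tfrac14\vs^2e_k\log\ka(L)+O(1).\]
The first assertion follows, as $\tr(\Pi P)=k\ka+T$.

For the second, let $\ell=\tr\log(y^*y/2\ka)$. It is bounded by Lemma \ref{Det}(2), and
\[\ell'=2\tr(\Pi P)-\tr K-k\ka'/\ka.\]
Integrate against $v'$, and note that $\int_0^Lv'\ell'$ and $\int_0^Lv'\ka'/\ka=2\int_0^L(\ka')^2$ are $O(1)$. \qed

\subsection{Proof of Proposition \ref{Key}-(1)}

Let
\[\mc U_x(P)=\tr\big(\tfrac13P^3-\ka(x)^2P\big),\qquad\nabla\mc U_x(P)=P^2-\ka(x)^2,\qquad c=2/\vs^2.\]
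We define two $\sigma$-finite measures on paths over $[0,L]$, discarding those that explode. Under $\mbf F_L$, the pair $(q^+,P(0))$ has distribution $\mbf P\otimes\mathrm{Leb}$. Under $\mbf B_L$, the pair $(q^-,P(L))$ has that distribution. In both cases $P$ is a diffusion with drift $-\nabla\mc U$, run forward in the first case and backward in the second.

Wiener measure with variance $\vs^2$ and Lebesgue starting point is invariant under reversal. By Girsanov's theorem, the densities of $\mbf F_L$ and $\mbf B_L$ with respect to it are
\[\exp\left(\mp\frac1{\vs^2}\int_0^L\langle\nabla\mc U,\mathrm dP\rangle-\frac1{2\vs^2}\int_0^L|\nabla\mc U|^2\dd x\right),\]
with a forward and a backward It\^o integral, respectively. These two integrals add up to twice the Stratonovich integral. By the chain rule,
\[\frac{\mathrm d\mbf B_L}{\mathrm d\mbf F_L}=\exp\left(c\,\mc U_L(P(L))-c\,\mc U_0(P(0))+c\int_0^Lv'\tr P\dd x\right).\]

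Now give $P(L)$ the probability density $Z_L^{-1}\e^{-c\mc U_L}\mbf 1_{\{P\geq\ka(L)/2\}}$ under the backward measure. The law of $q^-$ is then at most $\mbf P$. So \eqref{Fatou} holds with $\tilde q=\D_\la(q,p)$, with $\nu=\mbf P\otimes\mathrm{Leb}$ on the admissible pairs, and with
\[\rho_L=Z_L^{-1}\mbf 1_{\{P(L)\geq\ka(L)/2\}}\exp\left(-c\,\mc U_0(p)+c\int_0^Lv'\tr P\dd x\right).\]
For $P\geq\ka/2$, we have $\mc U(P)\geq-\frac23r\ka^3+\frac12\ka|P-\ka|^2$. Hence
\[Z_L\leq C\e^{\frac23cr\ka(L)^3}\ka(L)^{-d_r/2}.\]
Lemma \ref{Work} with $k=r$, for which $e_r=-d_r$, shows that $\liminf_L\rho_L>0$ almost everywhere. \qed

\subsection{Proof of Proposition \ref{Key}-(2)}

Use the bijections of Lemma \ref{Det} to transport two measures to $\mathscr P$. Let $\mbf F$ come from $\mbf P$ times a Gaussian law for $p$, restricted to the admissible pairs. Let $\mbf B$ come from $\mbf P|_{\Om_\la}$, which we may assume is nonzero. Then $\mbf F\neq0$, and $\mbf F\ll\mbf B$ by part (1). We must show that $\mc A=\{\mathrm d\mbf F/\mathrm d\mbf B>0\}$ has full $\mbf B$-measure.

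Fix $n$, and describe a path by $P|_{[n,\infty)}$ and $(P-P(n))|_{[0,n]}$. In these coordinates, each of $\mbf F$ and $\mbf B$ is equivalent to a product measure whose second factor is Wiener measure run backward from $n$. For $\mbf F$, this follows from the positive Girsanov density on $[0,n]$ and the Markov property. For $\mbf B$, the path $P|_{[n,\infty)}$ is a function of $q^-|_{[n,\infty)}$ by \eqref{Weyl}. It is continued backward using independent noise, and by Lemma \ref{Det}(1) the only further restriction is that it does not explode. So Girsanov's theorem applies again.

It follows that $\mc A$ depends only on $P|_{[n,\infty)}$, up to a $\mbf B$-null set. As an event for $q^-$, it is thus almost surely equal to $\Om_\la\cap\mc A_n$, where $\mc A_n$ depends only on the noise on $[n,\infty)$. Hence $\mc A=\Om_\la\cap\limsup_n\mc A_n$ almost surely. The tail event $\limsup_n\mc A_n$ has positive probability, so it has probability one by Kolmogorov's zero-one law. \qed

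\subsection{Proof of Proposition \ref{Key}-(3)}

There is nothing to prove if $k=0$. Otherwise, $y\mapsto yy^*$ is a submersion from the $r\times k$ matrices of rank $k$ onto the manifold in the statement. So we may assume that $\Ga=y(0)y(0)^*$ with $(q,p,y(0))$ generic.

\subsubsection{Step 1. A Hamiltonian System}

Let $\eta=y'=(P-\frac12K)y$. Using $P'+P^2=\ka^2+\vs B'$ and \eqref{Keq}, we find the closed system
\begin{equation}\label{Ham}
\mathrm dy=\eta\dd x,\qquad\mathrm d\eta=(\ka^2-\tfrac14K^2)y\dd x+\vs(\mathrm d\bar B)y,
\end{equation}
where
\[K=yy^*,\qquad K'=\eta y^*+y\eta^*,\qquad\vs\dd\bar B=\vs\dd B-K'\dd x.\]
In this notation,
\[q=v+\vs\bar B'+K',\qquad\tilde q:=q-2K'=v+\vs\bar B'-K'.\]

Consider \eqref{Ham} for a fixed continuous path $\bar B$. In the variables $y$ and $\zeta=\eta-\vs\bar By$, it is a divergence-free ordinary differential equation. Gronwall's inequality for $1+\frac12|\zeta|^2+\frac1{24}\tr K^3$ shows that its flow is global in both directions. The flow preserves Lebesgue measure. It also preserves the anti-Hermitian matrix $\mc J=y^*\eta-\eta^*y$, because the coefficients multiplying $y$ in \eqref{Ham} are Hermitian.

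The flow therefore preserves the coarea measure $\mf m=\delta(\mc J)\dd y\dd\eta$ on the set of regular points of $\mc J$ in $\{\mc J=0\}$. All points where $y$ has rank $k$ are regular. There, $\mf m$ is $\varphi(y)\dd y$ times Lebesgue measure on the linear space $\{\eta:\mc J=0\}$. The function $\varphi$ is smooth, positive, and homogeneous of degree $d_k-\beta k^2$.

The map $p\mapsto(p-\frac12yy^*)y$ is affine and onto this linear space. So the law of $(q,y(0),\eta(0))$ is absolutely continuous with respect to $\mbf P\otimes\mf m$.

\subsubsection{Step 2. The Likelihood Ratio}

Consider the reference measure under which $\bar B$ is a Brownian motion on $[0,L]$ and $(y,\eta)(0)$ is independent with distribution $\mf m$. By Step 1, it has the same description with $(y,\eta)(L)$ in place of $(y,\eta)(0)$.

Let $\mbf F_L$ give $(q,(y,\eta)(0))$ the distribution $\mbf P\otimes\mf m$, and let $\mbf B_L$ give $(\tilde q,(y,\eta)(L))$ that distribution. As before, we discard explosions. By Girsanov's theorem, their densities with respect to the reference measure are
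\[\exp\left(\mp\frac1\vs\int_0^L\langle K',\mathrm d\bar B\rangle-\frac1{2\vs^2}\int_0^L|K'|^2\dd x\right),\]
with a forward and a backward integral, respectively.

The energy $\mc V_x=\frac12|\eta|^2-\frac12\ka^2\tr K+\frac1{24}\tr K^3$ satisfies
\[\mathrm d\mc V=-\tfrac12v'\tr K\dd x+\tfrac\vs2\langle K',\circ\,\mathrm d\bar B\rangle.\]
With $c=4/\vs^2$, it follows that
\[\frac{\mathrm d\mbf B_L}{\mathrm d\mbf F_L}=\exp\left(c\mc V_L-c\mc V_0+\frac c2\int_0^Lv'\tr K\dd x\right).\]
Let $\mc C_L=\{|y^*y/(2\ka(L))-1|\leq\frac12\}$ and $Z_L=\int_{\mc C_L}\e^{-c\mc V_L}\dd\mf m$. As in part (1), inequality \eqref{Fatou} holds with $\nu=\mbf P\otimes\mf m$ restricted to global solutions, and with
\[\rho_L=Z_L^{-1}\mbf 1_{\mc C_L}(y(L))\exp\left(-c\mc V_0+\frac c2\int_0^Lv'\tr K\dd x\right).\]

\subsubsection{Step 3. The Normalizing Constant}

Write $\ka=\ka(L)$, and substitute $y=\sqrt{2\ka}\,u$ in $Z_L$. This multiplies $\mf m$ by $(2\ka)^{(\beta rk+d_k-\beta k^2)/2}$. Moreover,
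\[\mc V_L=\tfrac12|\eta|^2+\ka^3\tr\big(\tfrac13(u^*u)^3-u^*u\big)\geq\tfrac12|\eta|^2-\tfrac23k\ka^3+\tfrac12\ka^3|u^*u-1|^2.\]
On the compact set $\{|u^*u-1|\leq\frac12\}$, the map $u\mapsto u^*u$ is a submersion into a space of dimension $d_k$. So the integral over $u$ contributes $O(\ka^{-3d_k/2})$, and the integral over $\eta$ contributes a constant. Adding the exponents, we get
\[Z_L\leq C\e^{\frac23ck\ka(L)^3}\ka(L)^{e_k}.\]

By Lemma \ref{Det}(2), our solution satisfies $y(L)\in\mc C_L$ for all large $L$. By Lemma \ref{Work}, we then have $\liminf_L\rho_L>0$ almost surely. The criterion \eqref{Fatou} shows that $\tilde q$ is generic. This completes the proofs of Proposition \ref{Key} and Theorem \ref{Threshold}. \qed

\end{document}
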